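\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H^+}
\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pr}{\partial}
\newcommand{\nab}{\nabla}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
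\newcommand{\TT}{\mathcal T}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\jz}{\langle z\rangle}

\begin{document}

\title{A short proof of the localised bounded $L^2$-curvature theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Czimek's localised bounded $L^2$-curvature theorem. It bounds from below the time of existence for maximal vacuum initial data on a compact manifold with boundary, in terms of the volume radius and low regularity norms of the curvature and the second fundamental forms. Our only deep input is the theorem of Klainerman--Rodnianski--Szeftel on $\R^3$. The two other black boxes of the original proof, an extension procedure for the constraint equations and a theory of boundary harmonic coordinates, are replaced by two explicit iterations on a star-shaped domain and a compactness argument. No boundary value problem is solved.
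\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Cauchy problem of general relativity}

Initial data for the Einstein vacuum equations $\mathbf{Ric}=0$ consist of a Riemannian $3$-manifold $(\Si,g)$ and a symmetric $2$-tensor $k$, subject to constraints. All data in this paper are smooth and \emph{maximal}, so that the constraints read
\begin{equation}\label{constraints}
\mathrm R_{scal}=|k|_g^2,\qquad \Div_g k=0,\qquad \tr_g k=0 .
\end{equation}
Such data have a unique maximal development \cite{CBG}. The future domain of dependence of an open subset of $\Si$ is determined by the data on that subset. For a set containing points of $\pr\Si$, we mean the domain of dependence of its interior.

\subsection{The bounded $L^2$-curvature theorem}

Christodoulou's proof of weak cosmic censorship for spherically symmetric scalar fields \cite{Chr} rests on an existence theory for rough data. Without symmetry, such a theory is provided by the bounded $L^2$-curvature theorem. It involves the \emph{volume radius}
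\[
r_{vol}(\Si,r):=\inf_{p\in\Si}\ \inf_{0<s<r}\frac{\mathrm{vol}_g B_g(p,s)}{\frac{4\pi}3s^3}.
\]
As in \cite{Cz3}, we use the small data version, read as a continuation result for smooth solutions.

\begin{theorem}[{\cite[Theorem 2.10]{KRS}}]\label{KRS}
Let $(\R^3,g,k)$ be asymptotically flat maximal initial data with
\[
\|\Ric\|_{L^2}+\|k\|_{L^2}+\|\nab k\|_{L^2}\le\ep,\qquad r_{vol}(\R^3,1)\ge\tfrac12 .
\]
If $\ep$ is below a universal constant, the development contains an asymptotically flat slab $([0,1]\times\R^3,\ -n^2dt^2+g_t)$ with maximal leaves $\Si_t$ and lapse $n\to1$ at infinity. Its curvature tensor $\mathbf R$ and its leaves satisfy the following for $0\le t\le1$.
\begin{enumerate}
\item {\bf $L^2$-regularity.} We have $r_{vol}(\Si_t,1)\ge\frac14$ and
\[
\|\mathbf R\|_{L^2(\Si_t)}+\|k_t\|_{L^2(\Si_t)}+\|\nab k_t\|_{L^2(\Si_t)}\lesssim\ep .
\]
\item {\bf Higher regularity.} For $m\ge1$,
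\[
\sum_{|\alpha|\le m}\|\mathbf D^{(\alpha)}\mathbf R\|_{L^2(\Si_t)}\le C_m\sum_{i\le m}\big(\|\nab^i\Ric\|_{L^2(\Si_0)}+\|\nab^{i+1}k\|_{L^2(\Si_0)}\big).
\]
\end{enumerate}
\end{theorem}

The Gauss equation and the inequality $\|k_t\|_{L^4}^2\lesssim\|\mathbf R\|_{L^2}$ of \cite[Remark 2.4]{KRS} then also give $\|\Ric\|_{L^2(\Si_t)}\lesssim\ep$.

\subsection{The localised bounded $L^2$-curvature theorem}

We prove the following, which is the main result of \cite{Cz3}.

\begin{theorem}\label{main}
Let $(\Si,g,k)$ be maximal initial data on a compact manifold with boundary, and let $\Theta$ be the second fundamental form of $\pr\Si$. Suppose that
\[
\|\Ric\|_{L^2(\Si)}+\|k\|_{L^4(\Si)}+\|\nab k\|_{L^2(\Si)}+\|\Theta\|_{L^4(\pr\Si)}\le\Lambda,\qquad r_{vol}(\Si,1)\ge\Lambda^{-1}.
\]
There are $r,T,C>0$, depending only on $\Lambda$, with the following property. For every $p\in\Si$, the future domain of dependence $\DD$ of $B_g(p,r)$ is foliated by the level sets $\Si_t$ of a time function with lapse in $[\frac12,1]$. They are spacelike and maximal, $\Si_0=B_g(p,r)$, and the following holds for $0\le t\le T$.
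\begin{enumerate}
\item {\bf $L^2$-regularity.}
\[
\|\mathbf R\|_{L^2(\Si_t)}+\|k_t\|_{L^4(\Si_t)}+\|\nab k_t\|_{L^2(\Si_t)}\le C,\qquad r_{vol}(\Si_t,r)\ge C^{-1}.
\]
\item {\bf Higher regularity.} For $m\ge1$, with $C_m$ depending only on $\Lambda$ and $m$,
\[
\sum_{|\alpha|\le m}\|\mathbf D^{(\alpha)}\mathbf R\|_{L^2(\Si_t)}\le C_m\sum_{i\le m}\big(\|\nab^i\Ric\|_{L^2(\Si)}+\|\nab^{i+1}k\|_{L^2(\Si)}+1\big).
\]
\end{enumerate}
\end{theorem}

\subsection{Overview of the proof of Theorem \ref{main}}

The proof in \cite{Cz3} reduces Theorem \ref{main} to Theorem \ref{KRS} by means of two separate papers. The first \cite{Cz1} extends small data from a round ball, using expansions in tensor spherical harmonics. The second \cite{Cz2} develops Cheeger--Gromov theory in boundary harmonic coordinates. A covering argument then fits round balls against $\pr\Si$. We keep the plan of rescaling, extending and evolving, but use none of these three tools. The point is to let the coordinate domain be any star-shaped set.

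\begin{enumerate}
\item {\bf Extension of small data.} Integration along rays gives an explicit right inverse of the linearised constraints which pushes errors away from a star-shaped domain. Picard iteration then extends the data to $\R^3$.
\item {\bf Construction of coordinates.} Adding to a coordinate function an approximate potential for its Christoffel symbols leaves a Hessian controlled by curvature. Iterating this gives all Sobolev bounds on the metric, with no condition at the boundary. The same estimate, in a blow-up argument, bounds the size of the charts from below.
\item {\bf Control of the domain of dependence.} For a definite time the leaves of $\DD$ are star-shaped, which bounds their volume radius. For this bound \cite{Cz3} refers to estimates from the proof of Theorem \ref{KRS}. We derive it from the statement of that theorem.
\end{enumerate}

Several ideas are borrowed. Solution operators supported in cones are due to Oh--Tataru \cite{OT}. Mao--Tao \cite{MT} applied them to the constraints without the maximal condition, together with angular partitions of unity and Picard iteration. A general theory, which covers the trace-free divergence, is given by Isett--Mao--Oh--Tao \cite{IMOT}. Step (2) is in the spirit of Uhlenbeck's gauge fixing \cite{Uh}. It uses the Poincar\'e operators of Costabel--McIntosh \cite{CM}, composed as for the Hessian complex in \cite{CH}. The blow-up scheme is Anderson's \cite{An,Pe}, and the doubling of its limit comes from \cite{Cz2}. Step (3) uses a variant of the spatial harmonic gauge \cite{AM} and of the regularity of extremal curves in H\"older metrics \cite{LY,LLS}.

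\begin{remark}
Rough coordinate domains cannot be avoided. Consider Euclidean domains whose boundary contains a fixed piece of the graph $x^3=j^{-2}\sin(jx^1)$. They can be chosen to satisfy the hypotheses of Theorem \ref{main} uniformly in $j$, but the $H^{1/2}$-norm of the mean curvature is of order $j^{1/2}$. By the trace theorem, $g$ cannot be bounded in $H^2$ in charts of fixed size which flatten the boundary. Thus the boundary charts of \cite[Theorem 4.1]{Cz3} need more than an $L^4$-bound on $\Theta$. Our proof shows that Theorem \ref{main} does not.
\end{remark}

\subsection{Overview of the paper}

Section \ref{prelim} contains three elementary lemmas. Steps (1)--(3) occupy Sections \ref{extension}--\ref{dependence}, and Section \ref{conclusion} combines them.

\section{Notations, definitions and prerequisites}\label{prelim}

We write $e$ for the Euclidean metric, $\Hp=\{x^3\ge0\}$ and $B^+(z,\rho)=B(z,\rho)\cap\Hp$. Until Section \ref{conclusion}, the constants $C$ and those in $\lesssim$ and $O(\cdot)$ are universal, and other dependence is shown by subscripts. \emph{Small} means smaller than a suitable universal constant. Covariant derivatives are measured with $g$.

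\begin{definition}
A set is \emph{star-shaped with respect to a ball} if it contains every segment from one of its points to a point of the ball. An open set $\Om\subset\R^3$ is \emph{admissible} if, for some $a$, it lies in $B(a,2)$ and is star-shaped with respect to $B(a,\frac14)$.
\end{definition}

Admissible domains are uniformly Lipschitz. Hence the Sobolev, Morrey, trace and Gagliardo--Nirenberg inequalities hold on them with uniform constants. Moreover, Stein's extension operator \cite[Chapter VI]{St} is bounded on every $W^{s,q}(\Om)$, with a norm independent of $\Om$.

\begin{lemma}\label{star}
Let $K$ be closed and convex, and let $\Om\subset K\cap B(a,2)$ be star-shaped with respect to $B(a,b)$. Let $\Phi:K\to\R^3$ be such that $\Phi-\mathrm{id}$ is $\mu$-Lipschitz, with $\mu/b$ small. Then $\Phi$ is injective and $\Phi(\Om)$ is star-shaped with respect to $B(\Phi(a),b/2)$.
\end{lemma}

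\begin{proof}
Extend $\Phi-\mathrm{id}$ to $\R^3$ using the nearest point projection onto $K$. Then $\Phi$ is a bijection of $\R^3$, and $\Phi^{-1}-\mathrm{id}$ is $2\mu$-Lipschitz. For $z\in\Om$, $|w-\Phi(a)|<b/2$ and $0\le s\le1$, we get
\[
\Phi^{-1}\big(\Phi(z)+s(w-\Phi(z))\big)=z+s(a'-z),\qquad a'=a+w-\Phi(a)+O(\mu).
\]
As $a'\in B(a,b)$, this point lies in $\Om$.
\end{proof}

Let $v$ be a vector-valued function on an admissible domain. A product $P=\pr^{a_1}v\cdots\pr^{a_l}v$ of components of derivatives of orders $a_i$ is a \emph{monomial of weight} $\sum(a_i+1)$.

\begin{lemma}\label{product}
Let $m\ge1$. If $P$ has weight at most $m+1$ and is not an $m$-th derivative of $v$, then for every $\kappa>0$,
\[
\|P\|_{L^2}\le\|v\|_{L^4}^{l-1}\big(\kappa\|v\|_{H^m}+C_{m,\kappa}\|v\|_{L^4}\big).
\]
\end{lemma}

\begin{proof}
For $l=1$, interpolate between $L^2$ and $H^m$. For $l\ge2$, the Gagliardo--Nirenberg inequality gives
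\[
\|\pr^{a_i}v\|_{L^{2l}}\le C_m\|v\|_{L^4}^{1-\theta_i}\|v\|_{H^m}^{\theta_i},\qquad \theta_i=\frac{a_i+\frac34-\frac3{2l}}{m-\frac34}\ge\frac{a_i}m .
\]
Since $\sum\theta_i\le(m-1)/(m-\frac34)<1$, the inequalities of H\"older and Young conclude the proof.
\end{proof}

We write $O_m(v)$ for a finite sum of monomials as in Lemma \ref{product}, with coefficients bounded by $C_m$. For a symmetric tensor $G$, let $(\curl G)_{abj}=\pr_aG_{bj}-\pr_bG_{aj}$.

\begin{lemma}\label{hessian}
On an admissible domain there is a linear map $\TT$ from symmetric $2$-tensors to functions such that, for $m\ge1$,
\begin{gather*}
\|\TT G\|_{W^{2,4}}\lesssim\|G\|_{L^4},\qquad\|\TT G\|_{H^{m+2}}\le C_m\|G\|_{H^m},\\
\|G-\pr^2\TT G\|_{H^m}\le C_m\|\curl G\|_{H^{m-1}}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\PP$ be the homotopy operator of the Poincar\'e lemma, averaged over base points in $B(a,\frac14)$ against a fixed bump function. It satisfies $d\PP+\PP d=\mathrm{id}$ on $1$-forms, and $\PP u|_\Om$ depends only on $u|_\Om$. By \cite[Theorem 3.2]{CM} it is a pseudodifferential operator of order $-1$. Using Stein's extension, it therefore maps $W^{s,q}(\Om)$ to $W^{s+1,q}(\Om)$ for $s\ge0$ and $1<q<\infty$, uniformly in $\Om$.

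Put $G_j=G_{ij}dx^i$, $\psi=(\PP G_j)dx^j$ and $\TT G=\PP\psi$. The first two bounds follow. Next, $\pr_i\psi_j=G_{ij}-(\PP dG_j)_i$. As $G$ is symmetric, $d\psi$ is a linear combination of components of the $\PP dG_j$. The last bound now follows from
\[
G_{ij}-\pr_i\pr_j\TT G=(\PP dG_j)_i+\pr_i(\PP d\psi)_j.\qedhere
\]
\end{proof}

\section{Extension of small data from a star-shaped domain}\label{extension}

The goal of this section is the following result.

\begin{proposition}\label{extend}
Let $\Om$ be admissible, let $(g,k)$ be maximal initial data on $\overline\Om$, and put
\[
\EE_m=\|g-e\|_{H^{m+2}(\Om)}+\|k\|_{H^{m+1}(\Om)}.
\]
If $\EE_0$ is small, then $(g,k)$ extends to maximal initial data on $\R^3$ such that $|y|^{1+j}\pr^j(g-e)$ and $|y|^{2+j}\pr^jk$ are bounded for every $j\ge0$. Moreover, $\|g-e\|_{W^{1,4}(\R^3)}\lesssim\EE_0$, and for all $m\ge0$,
\[
\sum_{i\le m}\|\nab^i\Ric\|_{L^2(\R^3)}+\sum_{i\le m+1}\|\nab^ik\|_{L^2(\R^3)}\le C_m\EE_m .
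\]
\end{proposition}

We may assume that $a=0$. Our unknown is a pair $u=(h,\pi)$ of symmetric tensors with $\tr_e\pi=0$, and we set
\[
g=e+h,\qquad k=\pi-\frac{\tr_g\pi}{\tr_ge}\,e .
\]
Then $\tr_gk=0$. Every such $k$ arises in this way, with $\pi$ its Euclidean trace-free part. With $v=(\pr h,\pi)$, the constraints \eqref{constraints} become $\LL u+N(u)=0$, where
\[
\LL u=\big(\pr_i\pr_jh_{ij}-\Delta\tr_eh,\ \pr_i\pi_{ij}\big),\qquad N(u)=\mathsf a(h)\pr v+\mathsf b(h)(v,v).
\]
Here $\mathsf a$ and $\mathsf b$ are smooth and $\mathsf a(0)=0$.

Let $\jz=(1+|z|^2)^{1/2}$ and $w_z(y)=w(z+\frac12\jz y)$. Define
\begin{gather*}
\|w\|_{s,\beta}=\sup_{z\in\R^3}\jz^\beta\|w_z\|_{H^s(B(0,1))},\\
\|u\|_{\XX_0}=\|h\|_{2,1}+\|\pi\|_{1,2},\qquad\|f\|_{\YY_0}=\|f\|_{0,4}.
\end{gather*}
Let $Z^\alpha$ denote a product of $|\alpha|$ of the vector fields $\pr_j$ and $y^i\pr_j$, acting on components. Put $\|u\|_{\XX_m}=\max_{|\alpha|\le m}\|Z^\alpha u\|_{\XX_0}$, and define $\YY_m$ likewise. Up to constants $C_m$, these norms equal $\|h\|_{m+2,1}+\|\pi\|_{m+1,2}$ and $\|f\|_{m,4}$. We use the $Z^\alpha$ to make the top order constants independent of $m$.

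\begin{lemma}\label{inverse}
There is a bounded operator $S:\YY_0\to\XX_0$ with $\LL S=\mathrm{id}$, such that $Sf$ vanishes on $\Om$ whenever $f$ does. For $m\ge1$,
\begin{equation}\label{Sm}
\|Sf\|_{\XX_m}\le C\|f\|_{\YY_m}+C_m\|f\|_{\YY_{m-1}}.
\end{equation}
\end{lemma}

\begin{proof}
{\bf Solving along rays.} For a unit vector $\om$, let $D=\om\cdot\pr$ and $I\phi(y)=\int_0^\infty\phi(y-s\om)\,ds$, so that $DI=\mathrm{id}$. Put $A=\om\otimes\om-\frac12e$. For a function $\phi$ we have
\[
\pr_i\pr_j(A_{ij}\phi)-\Delta\tr_e(A\phi)=D^2\phi .
\]
The tensor $\sigma(\phi)_{ij}=\epsilon_{iab}\epsilon_{jcd}A_{bd}\pr_a\pr_c\phi$ is symmetric and divergence-free, with trace $-D^2\phi$. Given a test function $f=(f_0,F)$, set
\begin{gather*}
h=A\,I^2f_0,\qquad \pi=\pi'+\sigma(I^2\tr_e\pi'),\\
\text{where}\quad\pi'=I(\om\otimes F+F\otimes\om)-\om\otimes\om\,I^2\Div F .
\end{gather*}
Since $\pr_i\pi'_{ij}=F_j$, we have $\tr_e\pi=0$ and $\LL(h,\pi)=f$.

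{\bf Averaging.} Average these formulas in $\om$ against a smooth probability density on a cap $\{|\om-\om_0|<\frac1{20}\}$. By polar coordinates, the average of $I^l$ against a smooth weight $\varphi(\om)$ is convolution with $\varphi(y/|y|)|y|^{l-3}/(l-1)!$. Each term of $\pi$ has the form $\pr^{l-1}I^lF$. We obtain a right inverse $S_{\om_0}$ of $\LL$, given by convolution with kernels $\KK$ which are smooth away from $0$ and supported in the cone over the cap. They are homogeneous of degree $d-3$, where $d=2$ for $h$ and $d=1$ for $\pi$.

Choose a finite smooth partition of unity $(\chi_i)$ of $\R^3$ and unit vectors $\om_i$ as follows. The function $\chi_0$ is supported in $B(0,\frac14)$. The others are supported in $\{y\ne0:|y/|y|-\om_i|<\frac1{20}\}$ and are homogeneous of degree $0$ for $|y|\ge\frac14$. Put
\[
Sf=\sum_iS_{\om_i}(\chi_if).
\]
Then $\LL S=\mathrm{id}$.

{\bf Support.} Let $f=0$ on $\Om$, so that $\chi_0f=0$. For $i\ge1$ and $y'\in\Om$, the value $S_{\om_i}(\chi_if)(y')$ involves only points $y=y'-s\om$ with $s\ge0$ and $|y/|y|-\om|<\frac1{10}$. For such points $|y|\le|y'|<2$, and hence $y-|y|\om\in B(0,\frac14)$. Since $y$ lies on the segment from this point to $y'$, it lies in $\Om$. Thus $Sf(y')=0$.

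{\bf Estimates.} To estimate $(\KK*f)_z$, split $f$ into its parts inside and outside $B(z,\frac34\jz)$. The kernel $\pr^d\KK$ has bounded Fourier transform, and the lower derivatives of $\KK$ are locally integrable. By scaling, the inner part thus contributes $O(\jz^{d-4}\|f\|_{\YY_0})$ to $\|(\KK*f)_z\|_{H^d}$. The outer part only meets the smooth region of $\KK$, and contributes $O(\jz^{d-3}\|f\|_{L^1})$. As $\|f\|_{L^1}\lesssim\|f\|_{\YY_0}$, we get
\[
\|\KK*f\|_{d,3-d}\lesssim\|f\|_{\YY_0},
\]
so $S$ is bounded. Finally, $\pr_j$ commutes with convolution, and
\[
y^i\pr_j(\KK*f)=\KK*(y^i\pr_jf)+\pr_j(y^i\KK)*f .
\]
The new kernel has the same homogeneity as $\KK$, and all $Z^\alpha\chi_i$ are bounded. Hence $\|Z^\alpha Sf-SZ^\alpha f\|_{\XX_0}\le C_m\|f\|_{\YY_{m-1}}$ for $|\alpha|\le m$, which gives \eqref{Sm}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{extend}]
We estimate $N$ on the rescaled balls, where
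\[
(\tfrac12\jz)^2N(u)_z=N(h_z,\tfrac12\jz\pi_z).
\]
The pair $(h_z,\frac12\jz\pi_z)$ has size at most $C_m\jz^{-1}\|u\|_{\XX_m}$ in $H^{m+2}\times H^{m+1}$. For $u,u'$ small in $\XX_0$, the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$ give
\begin{equation}\label{N0}
\|N(u)-N(u')\|_{\YY_0}\lesssim(\|u\|_{\XX_0}+\|u'\|_{\XX_0})\|u-u'\|_{\XX_0}.
\end{equation}
For $|\alpha|\le m$, the leading term of $Z^\alpha N(u)$ is $\mathsf a(h)\pr(\pr Z^\alpha h,Z^\alpha\pi)$. Its $\YY_0$-norm is at most $C\|u\|_{\XX_0}\|u\|_{\XX_m}$. After rescaling, all other terms are $O_{m+1}(v)$, and so is the leading term if $|\alpha|<m$. Each of them contains the factor $\mathsf a(h)$ or a second factor $v$, which supplies the required second power of $\jz^{-1}$. By Lemma \ref{product} and \eqref{Sm}, for every $\kappa>0$,
\begin{equation}\label{Nm}
\|SN(u)\|_{\XX_m}\le\big(C\|u\|_{\XX_0}+\kappa\big)\|u\|_{\XX_m}+C_{m,\kappa}\|u\|_{\XX_0}.
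\end{equation}

Let $u_0$ be the Stein extension of the given pair $(h,\pi)$, cut off outside $B(0,3)$. Then $\|u_0\|_{\XX_m}\le C_m\EE_m$. Define
\[
u_{j+1}=u_0-S\big(\LL u_0+N(u_j)\big).
\]
If $u_j=u_0$ on $\Om$, then the bracket vanishes on $\Om$ by the constraints, and so $u_{j+1}=u_0$ on $\Om$. By \eqref{N0}, the $u_j$ are of size $O(\EE_0)$ in $\XX_0$ and converge there. The limit $u$ extends the data and solves $\LL u+N(u)=0$. By \eqref{Nm} with $\kappa=\frac14$,
\[
\|u_{j+1}\|_{\XX_m}\le\tfrac12\|u_j\|_{\XX_m}+C_m\EE_m,
\]
under a smallness condition on $\EE_0$ which does not depend on $m$. Hence $\|u\|_{\XX_m}\le C_m\EE_m$ for all $m$.

This gives smoothness, the decay, and the $W^{1,4}$-bound. For $i\le m$, the tensors $k$, $\nab^{i+1}k$ and $\nab^i\Ric$ are sums of monomials in $v$ of weight at most $m+2$. By Lemma \ref{product} and scaling, their $L^2$-norms on $B(z,\frac12\jz)$ are at most $C_m\jz^{-1/2}\EE_m$. Summing over dyadic annuli concludes the proof.
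\end{proof}

\section{Construction of coordinate systems}\label{coordinates}

We use two kinds of charts. The first kind flattens $\pr\Si$, but controls the metric only in $W^{1,4}$. Recall that the Christoffel symbols of a chart $x$ are $\Ga^l=-\nab^2x^l$.

\begin{definition}
A \emph{$\de$-chart of size $\rho$ at $p$} is a diffeomorphism $x$ from a compact neighbourhood $U$ of $p$ onto $\overline{B^+(x(p),\rho)}$, where $x(p)\in\Hp$, such that
\[
U\cap\pr\Si=\{x^3=0\},\qquad g_{ij}(p)=e_{ij},\qquad\rho^{1/4}\|\nab^2x\|_{L^4(U)}\le\de .
\]
\end{definition}

This notion is scale invariant, and a $\de$-chart restricts to $\de$-charts of all smaller sizes. Let $\rho=1$ and let $\de$ be small. Morrey's inequality and a continuity argument in the radius give
\begin{equation}\label{morrey}
\|g-e\|_{C^{1/4}}\lesssim\|\pr g\|_{L^4}\lesssim\de .
\end{equation}
In particular, $U$ contains $B_g(p,\frac9{10})$. The condition at $p$ can always be arranged by the Gram--Schmidt process, started from $dx^3$ so as to preserve $\Hp$. We call this \emph{normalising} the chart.

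The second kind of chart controls all derivatives, at the price of a curved image.

\begin{proposition}\label{improve}
Let $\de$ be small, and let $x$ be a $\de$-chart of size $1$ at $p$. Put $A_m=\sum_{i\le m}\|\nab^i\Ric\|_{L^2(U)}$ and assume that $A_0\le\de^2$. Then there is a chart $y:U\to\overline\Om$ with $\Om$ admissible, which agrees with $x$ to first order at $p$, such that $y\circ x^{-1}-\mathrm{id}$ is $C\de$-Lipschitz. In this chart, for all $m\ge0$,
\[
\|\Ga\|_{H^{m+1}(\Om)}+\|g-e\|_{H^{m+2}(\Om)}\le C_mA_m .
\]
\end{proposition}

\begin{proposition}\label{radius}
Let $\de$ be small. Let $(\Si,g)$ be compact with boundary, or asymptotically flat without boundary, and suppose that
\[
\|\Ric\|_{L^2(\Si)}+\|\Theta\|_{L^4(\pr\Si)}\le\Lambda,\qquad r_{vol}(\Si,1)\ge\Lambda^{-1}.
\]
Then every point has a $\de$-chart of size $\rho=\rho(\Lambda,\de)>0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{improve}]
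Let $\mathcal A$ be the set of smooth maps $y:U\to\R^3$ which agree with $x$ to first order at $p$ and satisfy $\|\nab^2y\|_{L^4}\le\de$. In the chart $x$ we have $\pr^2y=\nab^2y+\Ga^a\pr_ay$. Morrey's inequality therefore gives $\pr y=\mathrm{Id}+O(\de)$ for $y\in\mathcal A$. The interior of $B^+(z,1)$ is star-shaped with respect to $B(z+\frac12e_3,\frac12)$. By Lemma \ref{star}, each $y\in\mathcal A$ is thus a chart onto the closure of an admissible domain, and $g=e+O(\de)$ in this chart.

{\bf One step.} Let $y\in\mathcal A$ and work in the chart $y$. Let $\xi^l$ be $\TT\Ga^l$ minus its first order Taylor polynomial at $y(p)$, and put $\tilde y=y+\xi$. Then
\begin{equation}\label{step}
\nab^2\tilde y^l=-w^l+\pr_a\xi^l\,\nab^2y^a,\qquad w^l:=\Ga^l-\pr^2\xi^l .
\end{equation}
Lemma \ref{hessian} gives $\|\pr\xi\|_{L^\infty}\lesssim\|\Ga\|_{L^4}\lesssim\de$, and it bounds $w$ by $\curl\Ga$. Now $\curl\Ga$ is the Riemann tensor up to terms quadratic in $\Ga$, and in dimension three $|\nab^i\Rm|\lesssim|\nab^i\Ric|$. Therefore
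\begin{equation}\label{low}
\|\nab^2\tilde y\|_{L^4}\lesssim\|w\|_{H^1}+\|\Ga\|_{L^4}^2\lesssim A_0+\de\|\nab^2y\|_{L^4}.
\end{equation}
In particular, $\tilde y\in\mathcal A$.

Let $m\ge1$ and $v=(\Ga,\pr^2\xi)$. By Lemma \ref{hessian}, $\|v\|_{L^4}\lesssim\|\Ga\|_{L^4}$ and $\|v\|_{H^m}\le C_m\|\Ga\|_{H^m}$. Expanding covariant derivatives, and using \eqref{step} in the last line, we find
\begin{align*}
\nab^{m+2}y&=-\pr^m\Ga+O_m(v),\\
\pr^i\curl\Ga&=\nab^i\Rm+O_m(v)\qquad(i\le m-1),\\
\nab^{m+2}\tilde y&=-\pr^mw+\pr_a\xi\,\nab^{m+2}y^a+O_m(v).
\end{align*}
By Lemma \ref{product}, the first line yields
\begin{equation}\label{Gam}
\|\Ga\|_{H^m}\le C_m\big(\|\nab^{m+2}y\|_{L^2}+\|\nab^2y\|_{L^4}\big).
\end{equation}
The other two lines, together with Lemma \ref{hessian}, yield
\[
\|\nab^{m+2}\tilde y\|_{L^2}\le C\de\|\nab^{m+2}y\|_{L^2}+C_mA_{m-1}+\kappa\|\Ga\|_{H^m}+C_{m,\kappa}\|\Ga\|_{L^4}.
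\]
The first constant does not depend on $m$. Choosing $\kappa$ in terms of $m$ and using \eqref{Gam}, we get
\begin{equation}\label{high}
\|\nab^{m+2}\tilde y\|_{L^2}\le\tfrac12\|\nab^{m+2}y\|_{L^2}+C_m\big(A_{m-1}+\|\nab^2y\|_{L^4}\big).
\end{equation}

{\bf Iteration.} Let $y_0=x$ and $y_{j+1}=\tilde y_j$. By \eqref{low} and \eqref{high},
\[
\limsup_j\|\nab^2y_j\|_{L^4}\lesssim A_0,\qquad\limsup_j\|\nab^{m+2}y_j\|_{L^2}\le C_mA_{m-1}.
\]
These norms refer to the fixed smooth metric $g$ on $U$. Hence a subsequence converges in $C^\infty(U)$ to some $y\in\mathcal A$ obeying the same bounds. Now \eqref{Gam} gives the estimate for $\Ga$. The estimate for $g$ follows from Lemma \ref{product}, since $g_{ij}(p)=e_{ij}$ and $\pr_ag_{ij}=\Ga^l_{ai}g_{lj}+\Ga^l_{aj}g_{il}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{radius}]
On each single manifold, all points have $\de$-charts of some common size: normalise and restrict the charts of a finite atlas. If the proposition fails, there are manifolds $\Si_j$ for which the supremum of these common sizes tends to $0$. Rescale so that it equals $2$. Then every point of $\Si_j$ has a $\de$-chart of size $1$, but some point $p_j$ has none of size $3$. Moreover,
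\[
\eta_j:=\|\Ric\|_{L^2}+\|\Theta\|_{L^4}\to0,\qquad r_{vol}(\Si_j,R_j)\ge\Lambda^{-1}\ \text{ with }R_j\to\infty .
\]
We pass to subsequences freely, and construct a $\de$-chart of size $3$ at $p_j$.

{\bf Step 1: every point $q$ has a $C\eta_j$-chart of size $\frac14$.} Let $x$ be a $\de$-chart of size $1$ at $q$, and let $y$ be given by Proposition \ref{improve}, so that $\|\Ga\|_{H^1}\lesssim\eta_j$. If $x^3(q)\ge\frac12$, we simply restrict $y$.

Otherwise, since $y$ is $C^1$-close to $x$, the domain $\Om$ is given in $B(y(q),\frac12)$ by $y^3>f(y^1,y^2)$. Here $f$ is smooth on a disc of radius $\frac12$, its graph lies in $y(U\cap\pr\Si_j)$, and $|f|+|\pr f|\lesssim\de$. The function $w=y^3-f$ vanishes on the graph. Hence $\nab^2w=\pm|\nab w|\Theta$ on vectors tangent to the graph. On the other hand,
\[
\nab^2w=-\pr^2f-\Ga^a\pr_aw .
\]
It follows that $|\pr^2f|\lesssim|\Theta|+|\Ga|$ on the graph. By the trace inequality $H^1(\Om)\to L^4(\pr\Om)$, we get $\|\pr^2f\|_{L^4}\lesssim\eta_j$, and so $\|\nab^2w\|_{L^4}\lesssim\eta_j$. Normalising and restricting $(y^1,y^2,w)$ gives the claim.

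{\bf Step 2: the limit is $\R^3$ or $\Hp$.} On $B_g(q,\frac1{10})$, the chart of Step 1 changes distances by a factor $1+o(1)$. By Gromov's precompactness theorem, $(\Si_j,p_j)$ converges in the pointed Gromov--Hausdorff sense to a complete length space $\Si_\infty$. Each ball of radius $\frac1{10}$ in it is isometric to some $B^+(z,\frac1{10})$. Thus $\Si_\infty$ is a complete flat manifold whose boundary is empty or totally geodesic.

For $1\le R\le R_j$, the ball $B_g(p_j,R)$ contains $\gtrsim R^3/\Lambda$ points at mutual distance at least $\frac1{10}$. Hence $\Si_\infty$ has cubic volume growth. Double $\Si_\infty$ if it has a boundary. The result is a quotient of $\R^3$ by a group of isometries acting freely, and it still has cubic growth. A nontrivial element of the group would translate a line. A slab would then cover the quotient, and the growth would be at most quadratic. So the group is trivial. If there is a boundary, the involution of the double is an isometry of $\R^3$ fixing a surface, hence a reflection. Thus $\Si_\infty$ is $\R^3$ or $\Hp$.

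{\bf Step 3: patching.} Let $F:B_g(p_j,8)\to\Si_\infty\subset\R^3$ be Gromov--Hausdorff approximations. If $\Si_\infty=\R^3$, arrange that $F^3(p_j)=10$. Cover $B_g(p_j,7)$ by a bounded number of balls $B_g(q_i,\frac1{100})$ centred in it, and let $y_i$ be the chart of Step 1 at $q_i$.

After translations, $F\circ y_i^{-1}$ converges to an isometry from some $B^+(z,\frac1{10})$ onto a ball of $\Si_\infty$. This isometry maps boundary points to boundary points and extends to a Euclidean motion. Composing $y_i$ with that motion, we achieve that $y_i-F\to0$ uniformly on $B_g(q_i,\frac1{10})$. If $B_g(q_i,\frac1{20})$ meets $\pr\Si_j$, then $\Si_\infty=\Hp$ and the motion preserves $\Hp$. In that case $\pr\Si_j$ is still given by $y_i^3=0$.

Let $(\chi_i)$ be a partition of unity on $B_g(p_j,7)$ with $\chi_i$ supported in $B_g(q_i,\frac1{50})$. We build it from fixed bump functions of the $y_i$, so that it is bounded in $W^{2,4}$. Put
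\[
x=\sum_i\chi_iy_i .
\]
Suppose that $B_g(q_i,\frac1{50})$ meets $B_g(q_{i'},\frac1{50})$. On $B_g(q_i,\frac1{25})$, the difference $y_i-y_{i'}$ tends to $0$ uniformly, and its Hessian tends to $0$ in $L^4$. By interpolation it tends to $0$ in $W^{2,4}$ and $C^1$ on $B_g(q_i,\frac1{50})$. Therefore so does $x-y_i$, and $x-F\to0$ uniformly.

Consequently, for large $j$, the following holds on $B_g(p_j,6)$.
\begin{itemize}
\item $\|\nab^2x\|_{L^4}=o(1)$, and $dx$ is almost isometric.
\item $x$ is injective. Indeed, points with the same image are $o(1)$ apart, so they lie in a ball where $x$ is $C^1$-close to some $y_i$.
\item $x^3=0$ on $\pr\Si_j$, and $x^3>0$ elsewhere. Near $\pr\Si_j$ this follows by comparison with $y_i$, and away from it by comparison with $F$.
\end{itemize}
So $x$ is an open map into $\Hp$. Since $|x-x(p_j)|=5+o(1)$ at distance $5$ from $p_j$, its image contains the connected set $B^+(x(p_j),4)$. Normalising and restricting $x$ gives an $o(1)$-chart of size $3$ at $p_j$, a contradiction.
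\end{proof}

\section{Control of the domain of dependence}\label{dependence}

From now on $\de$ is a fixed small number. Consider data on $\R^3$ given by Proposition \ref{extend}, with $\EE_0\le\ep$ small. They satisfy the hypotheses of Theorem \ref{KRS} with $C\ep$ in place of $\ep$. In this section $\Si_t$ denotes the full leaves of the resulting slab.

\begin{proposition}\label{slices}
On $0\le t\le1$ we have $\frac12\le n\le1$ and $\|k_t\|_{L^4(\Si_t)}\lesssim\ep$. Let $b=\frac1{16}$, and let $B\subset B(a,\frac34)$ be open and star-shaped with respect to $B(a,b)$. Then the future domain of dependence $\DD$ of $B$ lies in $\{t<1\}$, and
\[
r_{vol}(\Si_t\cap\DD,1)\gtrsim1\qquad\text{for }0\le t\le b/8 .
\]
\end{proposition}

We first put the light cones in a convenient form.

\begin{lemma}\label{cones}
There are global coordinates $(t,X)$ on the slab, with $X=y$ on $\Si_0$, in which $g_t=e+O(\ep^{1/4})$. A curve $s\mapsto(s,c(s))$ is causal if and only if $\dot c=\beta+Mw$ with $|w|\le1$, where the smooth vector $\beta$ and matrix $M$ satisfy
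\[
\|\beta(t)\|_{C^{1/8}}+\|M(t)-\mathrm{Id}\|_{C^{1/8}}\lesssim\ep^{1/8}.
\]
Moreover, $\frac12\le n\le1$ and $\|k_t\|_{L^4}\lesssim\ep$.
\end{lemma}

\begin{proof}
Transport $y$ along the normals, and let a dot denote $\pr_t$ at fixed $y$. We have $\dot g=-2nk$, so the volume form is independent of $t$. The lapse solves $\Delta n=|k|^2n$, so $0<n\le1$. By Proposition \ref{radius}, each $\Si_t$ is covered with bounded overlap by $\de$-charts of a universal size, in which $g$ is bounded in $W^{1,4}$. Thus the local Sobolev inequalities and the interior $L^q$-estimates for $\Delta$ hold with universal constants. In particular, $\|k\|_{L^4}\lesssim\|k\|_{H^1}\lesssim\ep$.

Define $X$ on $\Si_t$ by
\[
(1-\Delta_t)X=(1-\Delta_0)y,\qquad X-y\in H^1 .
\]
The slab is smooth and asymptotically flat, so $X$ is smooth and $X-y$ is $C^1$ in $t$ with values in every $H^s$. Also $X=y$ at $t=0$, and
\[
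(1-\Delta)\dot X=2\Div\big(n\,k(\nab X,\cdot)\big),\qquad\Delta X=X-y+\Delta_0y .
\]
Put $\gamma^{ij}=g(\nab X^i,\nab X^j)$, and suppose that $|\nab X^i|\le2$ on an interval $[0,t_*]$. The energy estimate gives $\|\dot X\|_{H^1}\lesssim\|k\|_{L^2}$. The interior $W^{1,4}$-estimates, summed over the charts, then give
\[
\|\dot X\|_{W^{1,4}}\lesssim\|k\|_{L^4}+\|k\|_{L^2}\lesssim\ep .
\]
Hence $\|\dot\gamma\|_{L^4}\lesssim\ep$. We integrate in time and use $\|g_0-e\|_{W^{1,4}}\lesssim\ep$ to get
\[
\|\gamma-\mathrm{Id}\|_{L^4}+\|\Delta X\|_{L^4}\lesssim\ep .
\]
By the interior $W^{2,4}$-estimate, $\gamma$ is bounded in $C^{1/4}$. Interpolation yields $|\gamma-\mathrm{Id}|\lesssim\ep^{1/4}$. This improves the assumption on $\nab X$, which therefore holds on $[0,1]$. As $\Si_t$ is complete, $X:\Si_t\to\R^3$ is a covering map, hence a diffeomorphism.

In particular, the Euclidean Sobolev inequality holds on $\Si_t$. Test the lapse equation with the compactly supported function $(1-s-n)_+$ and let $s\downarrow0$. This gives $\|n-1\|_{L^6}\lesssim\|k\|_{L^2}\lesssim\ep$. Since $\|\Delta n\|_{L^2}\lesssim\ep$, the interior $H^2$-estimate gives $\|n-1\|_{C^{1/4}}\lesssim\ep$. The lemma follows by interpolation, with $\beta=\dot X$ and $M=n\gamma^{1/2}$.
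\end{proof}

We treat light rays and Riemannian geodesics together. Let $K\subset\R^3$ be closed and convex. Let $\beta$ and $M$ be continuous on $[0,1]\times K$, with
\[
\|\beta(s)\|_{C^{1/8}}+\|M(s)-\mathrm{Id}\|_{C^{1/8}}\le\mu\qquad\text{for all }s .
\]
Assume that $K=\R^3$, or that $\beta$ and $M$ do not depend on $s$. A Lipschitz curve in $K$ with $\dot c=\beta+Mw$ is \emph{causal} if $|w|\le1$ almost everywhere. It is \emph{timelike} if it is $C^1$ and $|w|<1$. Causal curves have speed at most $1+C\mu$, and segments run at speed at most $1-C\mu$ are timelike. A causal curve is \emph{extremal} if no two of its points $(s,c(s))$ are joined by a timelike curve.

\begin{lemma}\label{direction}
Let $\mu$ be small and let $c:[0,\ell]\to K$ be extremal, with $0<\ell\le1$. There is a unit vector $\om$ such that the following holds.
\begin{enumerate}
\item $\dot c=\om+O(\mu^{1/2})$ almost everywhere.
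\item If $\om\cdot v\ge|v|/100$, $0<|v|\le\ell/100$ and $c(\ell)-v\in K$, then a timelike curve leads from a point of $c$ to $(\ell,c(\ell)-v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J=[s_0,s_1]\subset[0,\ell]$ and $\tau=C\mu|J|^{1/8}$. Consider the curves starting at $(s_0,c(s_0))$ with velocity
\[
\beta(s,c(s_0))+(1-\tau)M(s,c(s_0))w'(s),\qquad w'\text{ continuous},\ |w'|\le1 .
\]
If $C$ is large enough, they are timelike as long as they stay in $K$. Their endpoints at time $s_1$ form a convex set, and this set does not contain $c(s_1)$. (If $K\ne\R^3$, replacing $w'$ by its mean would give a timelike segment in $K$.) So there is a unit vector $\xi_J$ such that $\xi_J\cdot c(s_1)$ is at least the supremum of $\xi_J$ over this set. Choose $w'$ to attain the supremum, and then evaluate the coefficients along $c$, at a cost $O(\tau)$. We obtain
\[
\frac1{|J|}\int_J(1-\nu_J\cdot w)\,ds\lesssim\mu|J|^{1/8},\qquad\nu_J:=\frac{M^T\xi_J}{|M^T\xi_J|}.
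\]
The integrand is at least $\frac12|w-\nu_J|^2$. If $J'$ is a half of $J$, then $|\xi_J-\xi_{J'}|\lesssim|\nu_J-\nu_{J'}|$ at each point of $J'$. Averaging over $J'$ gives
\[
|\xi_J-\xi_{J'}|\lesssim\mu^{1/2}|J|^{1/16}.
\]
Let $\om=\xi_{[0,\ell]}$. Summing a geometric series, we get $\xi_J=\om+O(\mu^{1/2})$ for every dyadic subinterval $J$. The mean of $|\dot c-\om|$ over $J$ is therefore $O(\mu^{1/2})$, and (1) follows by Lebesgue's differentiation theorem.

For (2), let $\sigma=100|v|$. Then $|\sigma\om-v|^2\le(1-10^{-4})\sigma^2$. By (1), the segment from $(\ell-\sigma,c(\ell-\sigma))$ to $(\ell,c(\ell)-v)$ is timelike.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slices}]
The first assertions are part of Lemma \ref{cones}. We work in its coordinates, with $\mu=C\ep^{1/8}$. The part of $\DD$ in the slab is the complement of the closed set $J^+(\Si_0\setminus B)$. Let $D_t\subset\R^3$ be its slice at time $t$. Since slow segments are timelike,
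\begin{equation}\label{inball}
B(z,(1-C\mu)t)\subset B\qquad\text{for all }z\in\overline{D_t}.
\end{equation}
Hence this part of $\DD$ has compact closure in $\{t<1\}$. It is therefore all of $\DD$.

Let $0<t\le b/8$. Then $B(a,b/2)\subset D_t$, and we claim that $D_t$ is star-shaped with respect to this ball. If not, a segment from a point of $D_t$ to some $a'\in B(a,b/2)$ has a first point $z\notin D_t$. There is a causal curve $c$ from a point $c(0)\notin B$ to $(t,z)$. The open set $I^+(\Si_0\setminus B)$ misses $\DD$, so it cannot contain $(t,z)$. Thus $c$ is extremal. Let $\om$ be given by Lemma \ref{direction}, so that $c(0)=z-t\om+O(\mu^{1/2}t)$.

Put $v=a'-z$ and $\theta=\mu^{1/4}t$, and note that $|v|\le1$. By \eqref{inball} and since $B$ is star-shaped, $B$ contains the ball with centre $z+\theta v$ and radius $(1-\theta)(1-C\mu)t+\theta b/2$. This ball misses $c(0)$. Hence
\[
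t+\theta\Big(\frac b2-t\Big)-C\mu^{1/2}t\le|t\om+\theta v|\le t+\theta\,\om\cdot v+\frac{\theta^2}{2t}.
\]
This gives $\om\cdot v\ge b/2-t-C\mu^{1/4}\ge b/4\ge|v|/100$. By Lemma \ref{direction}(2), the points $(t,z-sv)$ lie in $I^+(\Si_0\setminus B)$ for small $s>0$. This contradicts the choice of $z$ and proves the claim, which also holds for $t=0$.

Finally, let $z\in D_t$ and $0<s<1$. The intrinsic ball of radius $s$ about $z$ in $D_t$ contains the image of $B(a,b/2)$ under the homothety with centre $z$ and ratio $s/2$. Its volume is therefore $\gtrsim s^3$.
\end{proof}

The next lemma shows that Proposition \ref{slices} applies to geodesic balls, including those which meet $\pr\Si$.

\begin{lemma}\label{ball}
Let $x$ be a $\de$-chart of size $1$ at $p$, and let $z=x(p)$. Then $x(B_g(p,\frac12))$ is star-shaped with respect to $B(z+\frac18e_3,\frac18)$.
\end{lemma}

\begin{proof}
Identify $U$ with $K=x(U)$. Take $\beta=0$ and $M=g^{-1/2}$, so that $\mu=C\de$ by \eqref{morrey}. Let $f=d_g(p,\cdot)$, and let $a'\in K$ satisfy $|a'-z|\le\frac14$.

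Suppose that $\frac25\le f(q)<\frac12$. A shortest path from $p$ to $q$, parametrised by arclength, stays in $K$ and is extremal. By Lemma \ref{direction}(1), $q-z=f(q)\om+O(\de^{1/2})$. Hence $\om\cdot(q-a')\ge\frac1{10}\ge|q-a'|/100$. By Lemma \ref{direction}(2), $f(q+s(a'-q))<f(q)$ for all small $s>0$.

Thus, along a segment heading to $a'$, the function $f$ cannot increase through any value in $[\frac25,\frac12)$. If the segment starts in $\{f<\frac12\}$, it stays there.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{main}}\label{conclusion}

Fix a small $\ep\le\de^2$, and let $\rho=\rho(\Lambda,\de)$ be given by Proposition \ref{radius}. Replacing $(g,k)$ by $(\lambda^{-2}g,\lambda^{-1}k)$ multiplies $\|\Ric\|_{L^2}$ and $\|\nab k\|_{L^2}$ by $\lambda^{1/2}$, and $\|k\|_{L^4}$ by $\lambda^{1/4}$. We can therefore choose $\lambda=\lambda(\Lambda)\le\rho$ such that the rescaled data satisfy
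\[
\|\Ric\|_{L^2}+\|k\|_{L^4}+\|\nab k\|_{L^2}\le\ep
\]
and every $p\in\Si$ has a $\de$-chart $x$ of size $1$.

Fix $p$, and let $y:U\to\overline\Om$ be the chart of Proposition \ref{improve}. Since $\pr k-\nab k$ is bilinear in $\Ga$ and $k$, we have $\EE_0\lesssim\ep$. For $m\ge1$ we have $\pr^{m+1}k=\nab^{m+1}k+O_{m+1}((\Ga,k))$. Lemma \ref{product} and Proposition \ref{improve} then give
\begin{equation}\label{Em}
\EE_m\le C_m\sum_{i\le m}\big(\|\nab^i\Ric\|_{L^2(\Si)}+\|\nab^{i+1}k\|_{L^2(\Si)}+1\big).
\end{equation}

Extend the data from $\Om$ to $\R^3$ by Proposition \ref{extend}, and evolve them by Theorem \ref{KRS}. Let $B$ be the image under $y$ of $B_g(p,\frac12)\setminus\pr\Si$, and let $a$ be the image under $y\circ x^{-1}$ of $x(p)+\frac18e_3$. By Lemmas \ref{ball} and \ref{star}, $B$ lies in $B(a,\frac34)$ and is star-shaped with respect to $B(a,\frac1{16})$. The same is true if the points of $\pr\Si$ are kept, so they do not affect the volume bound at $t=0$.

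The extended data agree with the given ones on $B$. Hence the domain of dependence of $B$ is that of $B_g(p,\frac12)$. By Proposition \ref{slices} it lies in the slab of Theorem \ref{KRS}, so it is foliated by the restrictions of the maximal leaves, with lapse in $[\frac12,1]$. Theorem \ref{KRS}(1) and Proposition \ref{slices} give the bounds in part (1) for $0\le t\le\frac1{128}$. Theorem \ref{KRS}(2), Proposition \ref{extend} and \eqref{Em} give the bounds in part (2).

Scaling back changes all these bounds by powers of $\lambda$. This proves Theorem \ref{main} with $r=\lambda/2$ and $T=\lambda/128$. \qed

\begin{thebibliography}{99}

\bibitem{An} M.~T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990), 429--445.

\bibitem{AM} L. Andersson and V. Moncrief, \emph{Elliptic-hyperbolic systems and the Einstein equations}, Ann. Henri Poincar\'e 4 (2003), 1--34.

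\bibitem{CH} A. \v Cap and K. Hu, \emph{Bounded Poincar\'e operators for twisted and BGG complexes}, J. Math. Pures Appl. 179 (2023).

\bibitem{CBG} Y. Choquet-Bruhat and R. Geroch, \emph{Global aspects of the Cauchy problem in general relativity}, Comm. Math. Phys. 14 (1969), 329--335.

\bibitem{Chr} D. Christodoulou, \emph{The instability of naked singularities in the gravitational collapse of a scalar field}, Ann. of Math. 149 (1999), 183--217.

\bibitem{CM} M. Costabel and A. McIntosh, \emph{On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains}, Math. Z. 265 (2010), 297--320; arXiv:0808.2614.

\bibitem{Cz1} S. Czimek, \emph{An extension procedure for the constraint equations}, arXiv:1609.08814.

\bibitem{Cz2} S. Czimek, \emph{Boundary harmonic coordinates on manifolds with boundary in low regularity}, arXiv:1708.01667.

\bibitem{Cz3} S. Czimek, \emph{The localised bounded $L^2$-curvature theorem}, arXiv:1807.08306.

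\bibitem{IMOT} P. Isett, Y. Mao, S.-J. Oh and Z. Tao, \emph{Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory}, arXiv:2509.04617.

\bibitem{KRS} S. Klainerman, I. Rodnianski and J. Szeftel, \emph{The bounded $L^2$ curvature conjecture}, Invent. Math. 202 (2015), 91--216; arXiv:1204.1767.

\bibitem{LLS} C. Lange, A. Lytchak and C. S\"amann, \emph{Lorentz meets Lipschitz}, arXiv:2009.08834.

\bibitem{LY} A. Lytchak and A. Yaman, \emph{On H\"older continuous Riemannian and Finsler metrics}, Trans. Amer. Math. Soc. 358 (2006), 2917--2926.

\bibitem{MT} Y. Mao and Z. Tao, \emph{Localized initial data for Einstein equations}, arXiv:2210.09437.

\bibitem{OT} S.-J. Oh and D. Tataru, \emph{The hyperbolic Yang--Mills equation for connections in an arbitrary topological class}, Comm. Math. Phys. 365 (2019), 685--739.

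\bibitem{Pe} P. Petersen, \emph{Convergence theorems in Riemannian geometry}, in Comparison Geometry, MSRI Publ. 30, Cambridge University Press, 1997, 167--202.

\bibitem{St} E.~M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Uh} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982), 31--42.

\end{thebibliography}

\end{document}
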